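\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\Large\bf Sharp estimates for bound states \\ in quantum waveguides
coupled laterally \\ through an arbitrary window}

\begin{quote}
{\bf Abstract.} Take two adjacent Dirichlet strips and remove an
arbitrary open set $W$ from the boundary they share. We estimate the
eigenvalues $\epsilon_j$ below the threshold from both sides by a
capacity--type quantity $T(W)$, with optimal constants. For two strips
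of width $\pi$, or one strip with the Neumann condition on $W$, the
result is
$\frac{9}{16\pi}T(W)\le\sum_j\sqrt{1-\epsilon_j}\le\frac2\pi T(W)$.
The same quantity determines the decay length of the ground state up
to a multiple of the diameter of $W$. For a single narrow window of
length $2a$ the eigenvalue is the sum of a convergent power series in
$a^2$ and $a^2\ln a$, and we give a three--term formula which stays
uniform as the two widths become equal.
\end{quote}

\section{Introduction}

An opening in the wall between two parallel Dirichlet strips always
binds a particle \cite{BGRS,ESTV}. Let $d$ be the larger of the two
widths and $2a$ the length of the opening. Exner and Vugalter
\cite{EV1} proved that for small $a$ the only eigenvalue satisfies
\begin{equation}\label{EV}
-c_1a^4\le\epsilon(a)-(\pi/d)^2\le-c_2a^4
\end{equation}
with some $c_1,c_2>0$, and they extended this to finitely many small
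windows in \cite{EV2}.

The true coefficient was found by Popov \cite{Po}, see also \cite{Ga}.
It is $(\pi^3/2d^3)^2$ for equal widths and $(\pi^3/4d^3)^2$ otherwise.
Further terms were computed by matching of asymptotic expansions in
\cite{FP}. H\"anel and Weidl \cite{HW} derived the asymptotics, for
dilations of a fixed finite union of intervals, from an expansion of
the Dirichlet--to--Neumann operator. Critical and very long windows
are treated in \cite{BEG,Bo}. All these results concern limiting
regimes. Bounds valid for windows of any size are supplied by the
Lieb--Thirring inequalities of \cite{EW,ELW}. These, however, are
one--sided and proportional to the window length, so they do not
reproduce (\ref{EV}).

We ask here for a two--sided estimate which holds for every window and
has the best possible constants. Our proofs compare the waveguide with
one--dimensional problems. In one direction we then use the reverse
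Lieb--Thirring inequality of \cite{GGM,Sch}. In the other we extend
the majorization argument of Hundertmark, Lieb and Thomas \cite{HLT},
in the form given in \cite{HLW}, to two channels with different
thresholds. The reduction to the window and the method of Section~8
follow \cite{HW}. The novelty of that section lies in the convergence
of the eigenvalue series and in the uniformity with respect to the
widths, rather than in the lowest terms.

\section{The results}

By scaling we may give the strips the widths $\pi$ and $\nu\pi$, where
$0<\nu\le1$. Put $I:=(-\nu\pi,\pi)$. For a nonempty open set
$W\subset\R$ let $H(W)$ be the Dirichlet Laplacian in
$$
\Omega_W:=(\R\times I)\setminus\big((\R\setminus W)\times\{0\}\big)\,.
$$
If $\nu=1$, its spectrum below $1$ is that of a single strip with the
Neumann condition on $W$. We write
$$
\mu:=1-(1+\nu)^{-2}\,,\qquad \sigma:=\sqrt{\nu^{-2}-1}\,.
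$$
The following facts are known for intervals \cite{ESTV} and extend by
monotonicity with respect to $W$.

\begin{proposition}
If $W$ is bounded, then $\sigma_{ess}(H(W))=[1,\infty)$, and the
discrete spectrum is finite, nonempty, and contained in $(1-\mu,1)$.
\end{proposition}

For any $W$ let $\epsilon_1\le\epsilon_2\le\dots$ be the min--max
values of $H(W)$ below $1$, and set
$$
\kappa_j:=\sqrt{1-\epsilon_j}\,,\qquad
p_j:=\sqrt{\nu^{-2}-\epsilon_j}=\sqrt{\kappa_j^2+\sigma^2}\,.
$$
These are the decay rates in the two ducts. With $\gamma:=\sqrt{s-1}$
define
$$
M(s):=\gamma\coth\pi\gamma+\gamma\coth\nu\pi\gamma\,,\qquad
A(s):=M(s)+\frac2\pi\Big(\frac1s+\frac1{s+\sigma^2}\Big)\,.
$$
We shall see that $A$ is continuous and positive on $[0,\infty)$, with
$A(0)=3/\pi$ for $\nu=1$ and
$A(0)=\frac3{2\pi}+\cot\nu\pi+\frac2{\pi\sigma^2}$ otherwise. Given a
function $S$, we put $S_t(s):=S(s+t)$ and
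$$
S[g]:=\int_\R S(\xi^2)|\hat g(\xi)|^2d\xi\,,\qquad
\tau(S):=\sup_{g\in C_0^\infty(W)}\Big(2\int g\,dx-S[g]\Big)\,.
$$
Here the Fourier transform is unitary and $g$ is real. Clearly $\tau$
decreases when $S$ increases, and $\tau(cS)=\tau(S)/c$. The window
will be measured by
$$
T(W):=\tau(A)\in(0,\infty]\,.
$$
Our main result is the following.

\begin{theorem}\label{main}
For every nonempty open $W\subset\R$ and every $\nu\in(0,1]$,
\begin{equation}\label{LT}
\sum_j\kappa_j\ \ge\ \frac{\mu A(0)}4\,T(W)\,,\qquad
\sum_j\frac{\kappa_jp_j}{\kappa_j+p_j}\ \le\ \frac1\pi\,T(W)\,.
\end{equation}
For no $\nu$ can either constant be improved, even if $W$ is required
to be an interval. In particular, for $\nu=1$ we have the optimal
bounds
$$
\frac9{16\pi}\,T(W)\ \le\ \sum_j\sqrt{1-\epsilon_j}\ \le\
\frac2\pi\,T(W)\,.
$$
\end{theorem}

The terms of the second sum lie between $\kappa_j/2$ and $\kappa_j$,
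so (\ref{LT}) is a two--sided estimate for any $\nu$. The ground state
can be located more precisely.

\begin{theorem}\label{ground}
For every bounded nonempty open $W$ and every $\nu\in(0,1]$,
$$
0\ \le\ \frac1{\kappa_1}+\frac1{p_1}-\frac\pi{T(W)}\ \le\
4\,\mathrm{diam}\,W\,.
$$
\end{theorem}

This yields the exact weak--coupling asymptotics whenever
$T(W)\,\mathrm{diam}\,W\to0$, uniformly in the shape of $W$, the
number of its components, and $\nu$.

If one does not insist on the best constants, $T$ can be replaced by
the electrostatic polarizability of the window,
$$
P(W):=\sup_{\phi\in C_0^\infty(\Omega_W)}
\Big(2\int\phi(x,0)\,dx-\|\nabla\phi\|^2\Big)=\tau(M_1)\,.
$$

\begin{corollary}\label{cor}
For all $W$ and $\nu$ we have
$\frac1{4\pi}P(W)\le\sum_j\kappa_j\le\frac5\pi P(W)$. If $\nu=1$ and
$W=(-a,a)$, then for every $a>0$
\begin{equation}\label{cosh}
\frac34\,\ln\cosh\frac a2\ \le\ \sum_j\sqrt{1-\epsilon_j}\ \le\
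5\,\ln\cosh\frac a2\,.
\end{equation}
\end{corollary}

Finally, we return to the situation of (\ref{EV}). Put
$$
\eta(\lambda):=-\frac{13}{12}+\sum_{n\ge2}
\Big(\frac{n^2}{\sqrt{n^2-\lambda}}-n-\frac\lambda{2n}\Big)
$$
and $C(\nu):=-\ln(2\sqrt\nu)-\frac14-\eta(1)-\nu^{-2}\eta(\nu^2)$.

\begin{theorem}\label{narrow}
Let $W=(-a,a)$ and $\nu_0>0$. For all small $a$ and all
$\nu\in[\nu_0,1]$ there is exactly one eigenvalue below $1$, and
\begin{equation}\label{three}
\frac1{\kappa_1}+\frac1{\nu^3p_1}=\frac4{a^2}+\ln a+C(\nu)
+\OO(a^2\ln a)
\end{equation}
uniformly in $\nu$. For each fixed $\nu$ there is a function $\Theta$,
holomorphic near the origin of $\mathbb{C}^2$, such that
$\kappa_1=a^2\,\Theta(a^2,a^2\ln a)$ for all small $a$.
\end{theorem}

For $\nu=1$ this gives
$$
1-\epsilon(a)=\frac{a^4}4-\frac{a^6}8\big(\ln a+C(1)\big)
+\OO(a^8\ln^2a)\,.
$$
Formula (\ref{three}) also resolves the jump between Popov's two
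coefficients. If $\nu=1-ta^4$ with a fixed $t\ge0$, then
$\kappa_1/a^2$ tends to the root $\theta\in(\frac14,\frac12]$ of
$\theta^{-1}+(\theta^2+2t)^{-1/2}=4$.

\section{Reduction to the window}

It suffices to prove the inequalities when $W$ is a finite union of
bounded intervals with disjoint closures. Indeed, any open $W$ is an
increasing union of such sets $W_n$, and $C_0^\infty(\Omega_W)$ is the
union of the spaces $C_0^\infty(\Omega_{W_n})$. Hence $\kappa_j$, $T$
and $P$ converge monotonically. For such a $W$ the traces of
$H_0^1(\Omega_W)$ on the $x$--axis form the space
$$
X:=\{g\in H^{1/2}(\R):\ g=0\ \mbox{a.e.\ outside }W\}\,,
$$
in which $C_0^\infty(W)$ is dense.

Solving the Euler equation, we find that for $s>0$
\begin{equation}\label{fibre}
M(s)=\min\big\{\|v'\|^2+(s-1)\|v\|^2:\ v\in H_0^1(I),\ v(0)=1\big\}\,.
\end{equation}
Let $v_s$ be the minimizer. For $\kappa>0$ and $g\in X$ define
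$E_\kappa g\in H_0^1(\Omega_W)$ by its Fourier transform in $x$, equal
to $\hat g(\xi)v_{\xi^2+\kappa^2}(y)$. Any $\psi\in H_0^1(\Omega_W)$
can be written as $\psi_0+E_\kappa g$, where $\psi_0$ vanishes on the
axis, and then
\begin{equation}\label{split}
\|\nabla\psi\|^2-(1-\kappa^2)\|\psi\|^2=
\|\nabla\psi_0\|^2-(1-\kappa^2)\|\psi_0\|^2+M_{\kappa^2}[g]\,.
\end{equation}
The part containing $\psi_0$ is at least $\kappa^2\|\psi_0\|^2$. Thus
we get the following lemma, cf.\ \cite[Sec.~2]{HW}.

\begin{lemma}\label{DN}
The number of eigenvalues below $1-\kappa^2$ equals the negative index
of the form $M_{\kappa^2}$ on $X$. The multiplicity of $1-\kappa^2$
equals the dimension of the kernel of this form.
\end{lemma}

The partial fraction expansion of $\coth$ gives
\begin{equation}\label{series}
A(s)=A(0)+\sum_k\beta_k\Big(\frac1{t_k}-\frac1{s+t_k}\Big)\,.
\end{equation}
Here $(t_k,\beta_k)$ runs through the {\em regular} pairs
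$$
\Big(n^2-1,\ \frac{2n^2}\pi\Big)\,,\quad
\Big(\frac{n^2}{\nu^2}-1,\ \frac{2n^2}{\pi\nu^3}\Big)\,,\qquad n\ge2\,,
$$
and, if $\nu<1$, the {\em exceptional} pair
$\big(\sigma^2,\frac2\pi(\nu^{-3}-1)\big)$. Since
$\sum_{n\ge2}(n^2-1)^{-1}=\frac34$, we have $A(0)=3/\pi$ for $\nu=1$,
while for $\nu<1$
\begin{equation}\label{A0}
\pi A(0)=\frac32+\frac1\nu-\frac{2\nu}{1+\nu}
-2\nu\sum_{n\ge2}\frac1{n^2-\nu^2}\,.
\end{equation}
The right side decreases strictly in $\nu$ and tends to zero as
$\nu\to1$, so $A(0)>0$. Thus $A$ is positive, increasing and concave.
Moreover, $A(s)\sim2\sqrt s$ at infinity, so $A[\cdot]$ defines an
equivalent norm on $X$.

We need one more symbol,
$$
B(s):=M(s)+\frac bs\,,\qquad b:=\frac2\pi\ \ (\nu<1)\,,\qquad
b:=\frac4\pi\ \ (\nu=1)\,.
$$

\begin{lemma}\label{comp}
$B_\mu\le cA$ on $[0,\infty)$, where $c:=b/(\mu A(0))$.
\end{lemma}
{\em Proof.} We have $M(\mu)=0$, so $B(\mu)=b/\mu=cA(0)$. Furthermore,
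$$
B(s+\mu)=B(\mu)+\sum_k\frac{\beta_k'\,s}{(t_k+\mu)(s+t_k+\mu)}\,,
$$
where $\beta_k'=\beta_k$ for the regular pairs and
$\beta_k'=\beta_k/(1-\nu^3)$ for the exceptional one. If $\nu=1$, then
$c=16/9>1$ and we may compare with (\ref{series}) term by term. If
$\nu<1$, the same works provided $c(1-\nu^3)\ge1$. To check this, use
$\frac{2\nu}{1+\nu}\ge\nu^2$ and
$\frac1{n^2-\nu^2}\ge\frac{\nu^2}{n^2-1}$ in (\ref{A0}). They give
$$
\pi A(0)\le(1-\nu^3)\Big(\frac1\nu+\frac32\Big)\,,\qquad\mbox{while}
\qquad\frac{\pi b}\mu=\frac1\nu+\frac32+\frac\nu{2(2+\nu)}\,.\quad\QED
$$

\section{An upper bound}

We first bound the eigenvalues from above, which gives the first
inequality of (\ref{LT}). We use the following consequence
\cite{GGM,Sch} of the first Zakharov--Faddeev trace formula \cite{ZF}.
For any real $V\in C_0^\infty(\R)$, with no restriction on its sign,
the negative eigenvalues $E_j$ of $-d^2/dx^2-V$ satisfy
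\begin{equation}\label{ZF}
\sum_j\sqrt{|E_j|}\ \ge\ \frac14\int_\R V\,dx\,.
\end{equation}

For $\nu<1$ let $\chi(y)$ be $\sqrt{2/\pi}\,\sin y$ on $[0,\pi]$ and
zero for $y<0$. For $\nu=1$ let $\chi(y):=\pi^{-1/2}|\sin y|$. In both
cases $\|\chi\|=1$, $\chi(0)=0$, and
\begin{equation}\label{chi}
(\chi',v')=(\chi,v)-\sqrt b\,v(0)\,,\qquad v\in H_0^1(I)\,.
\end{equation}
Denote by $\Pi$ the projection onto $\chi^\perp$ in the variable $y$.

Take $\phi=\Pi\psi$ with a real $\psi\in C_0^\infty(\Omega_W)$, and put
$$
\Phi:=\chi+\phi\,,\qquad \rho(x):=\|\Phi(x,\cdot)\|\,,\qquad
\Psi:=\Phi/\rho\,.
$$
The orthogonality ensures that $\rho\ge1$. Consider
$$
e(x):=\int_I\big(|\nabla\Phi|^2-(1-\mu)\Phi^2\big)\,dy\,.
$$
It is non--negative, because $1-\mu$ is the lowest Dirichlet eigenvalue
of $I$. Since $\int_I\Phi\Phi_x\,dy=\rho\rho'$, the normalization does
not increase this quantity:
$$
\int_I\big(|\nabla\Psi|^2-(1-\mu)\Psi^2\big)\,dy
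=\frac{e-\rho'^2}{\rho^2}\le e\,.
$$
The map $f\mapsto f(x)\Psi(x,y)$ preserves the $L^2$ norm and takes
$H^1(\R)$ into $H_0^1(\Omega_W)$. As $\int_I\Psi\Psi_x\,dy=0$, we obtain
$$
\|\nabla(f\Psi)\|^2-\|f\Psi\|^2\le\int_\R\big(f'^2-Vf^2\big)\,dx\,,
\qquad V:=\mu-e\,.
$$
By (\ref{chi}),
$$
V(x)=2\sqrt b\,\phi(x,0)-\int_I\big(|\nabla\phi|^2-(1-\mu)\phi^2\big)\,dy\,,
$$
which belongs to $C_0^\infty(\R)$. The min--max principle and
(\ref{ZF}) now give
\begin{equation}\label{trial}
4\sum_j\kappa_j\ \ge\ 2\sqrt b\int\phi(x,0)\,dx-\|\nabla\phi\|^2
+(1-\mu)\|\phi\|^2\,.
\end{equation}
By density this holds for $\phi=\Pi\psi$ with any real
$\psi\in H_0^1(\Omega_W)$.

It remains to choose $\phi$. For $v=t\chi+w$ with $w\perp\chi$ and
$w(0)=1$, the functional in (\ref{fibre}) equals
$$
st^2-2\sqrt b\,t+\|w'\|^2+(s-1)\|w\|^2\,.
$$
The minimum of the first two terms is $-b/s$. Hence the last two add up
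to $B(s)$ for $w=\Pi v_s$. Taking $\phi=\sqrt b\,\Pi E_{\sqrt\mu}\,g$,
we thus turn the right side of (\ref{trial}) into
$b\,(2\int g-B_\mu[g])$. With Lemma~\ref{comp} this yields
\begin{equation}\label{lowB}
\sum_j\kappa_j\ \ge\ \frac b4\,\tau(B_\mu)\ \ge\
\frac{\mu A(0)}4\,T(W)\,.\quad\QED
\end{equation}

\section{Two lemmas}

The first lemma replaces the window by a local potential. Equip $X$
with the scalar product $A(\cdot,\cdot)$, let $J:X\to L^2(\R)$ be the
embedding, and put $G:=JJ^*$. Thus $A(Gf,g)=\int fg$ for $g\in X$. Let
$u:=G\mathbf 1_W$. This is the maximizer in the definition of
$\tau(A)$, so
$$
\int u\,dx=A[u]=T(W)\,.
$$

\begin{lemma}\label{local}
We have $u\ge0$, and $(f,Gf)\le\int uf^2\,dx$ for any bounded real
$f\in L^2(\R)$.
\end{lemma}
{\em Proof.} By (\ref{series}),
$$
A[g]=A(0)\|g\|^2+\sum_k\frac{\beta_k}{4\sqrt{t_k}}\iint
e^{-\sqrt{t_k}|x-x'|}\big(g(x)-g(x')\big)^2dx\,dx'\,,
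$$
so the positive and negative parts of $g\in X$ satisfy
$A(g_+,g_-)\le0$. If $f\ge0$ and $g=Gf$, then
$0\le\int fg_-=A(g,g_-)\le-A[g_-]$, that is, $g\ge0$. Hence $G$
preserves positivity, and in particular $u\ge0$.

Only the values of $f$ on $W$ matter, and by uniform approximation we
may take $f=\sum c_i\mathbf 1_{U_i}$ for a finite measurable partition
$\{U_i\}$ of $W$. The matrix
$G_{ik}:=(\mathbf 1_{U_i},G\mathbf 1_{U_k})$ is symmetric with
non--negative entries, and therefore
$$
\sum_{i,k}c_ic_kG_{ik}\le\sum_ic_i^2\sum_kG_{ik}=\int uf^2\,dx\,.
\quad\QED
$$

The second lemma concerns the two lowest channels. For $\kappa>0$ put
$p:=\sqrt{\kappa^2+\sigma^2}$ and
$$
F(\kappa):=\frac{\kappa p}{\kappa+p}\,,\qquad
\varphi_\kappa(x):=F(\kappa)\Big(\frac{e^{-\kappa|x|}}\kappa
+\frac{e^{-p|x|}}p\Big)\,,
$$
so that $\varphi_\kappa(0)=1$.

\begin{lemma}\label{pd}
If $\kappa'>\kappa>0$, then $\varphi_{\kappa'}/\varphi_\kappa$ is the
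Fourier transform of a probability measure.
\end{lemma}
{\em Proof.} For $\sigma=0$ the ratio is $e^{-(\kappa'-\kappa)|x|}$,
and the measure is a Cauchy distribution. Let $\sigma>0$, and put
$r:=\kappa/p\in(0,1)$ and $q:=p-\kappa$. Then
$$
\varphi_\kappa(x)=e^{-\kappa|x|}\,\frac{1+re^{-q|x|}}{1+r}\,,\qquad
\partial_\kappa\ln r=\frac{1-r^2}\kappa\,,\qquad\partial_\kappa q=r-1\,.
$$
Hence $-\partial_\kappa\ln\varphi_\kappa(x)=|x|+h(0)-h(|x|)$, where
$$
h(x):=\Big((1-r)x+\frac{1-r^2}\kappa\Big)w(x)\,,\qquad
w(x):=\frac{re^{-qx}}{1+re^{-qx}}\,.
$$
The cosine transform and two integrations by parts give
$$
-\partial_\kappa\ln\varphi_\kappa(x)=\frac2\pi\int_0^\infty
\frac{1-\cos\xi x}{\xi^2}
\Big(1+\int_0^\infty h''(t)(1-\cos\xi t)\,dt\Big)d\xi\,.
$$
On $[0,\infty)$ the function $w$ is decreasing, and it is convex because
$w<\frac12$. Thus $h''\ge2(1-r)w'$, and the inner integral is at least
$$
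-4(1-r)w(0)\ \ge\ -4r(1-r)\ \ge\ -1\,.
$$
Integrating over the parameter from $\kappa$ to $\kappa'$, we see that
$\ln(\varphi_\kappa/\varphi_{\kappa'})$ has the form
$\int_0^\infty(1-\cos\xi x)\,n(\xi)\,d\xi$ with $n\ge0$ and
$n(\xi)=\OO(\xi^{-2})$. The L\'evy--Khintchine formula gives the
claim. \quad\QED

\section{A lower bound}

Let $R_\kappa$ be the convolution with $\varphi_\kappa/(\pi F(\kappa))$.
Its symbol is
$\frac2\pi\big[(\xi^2+\kappa^2)^{-1}+(\xi^2+p^2)^{-1}\big]$, so
\begin{equation}\label{MR}
M_{\kappa^2}[g]=A_{\kappa^2}[g]-(g,R_\kappa g)\ \ge\
A[g]-(g,R_\kappa g)\,.
\end{equation}
Take $\kappa=\kappa_j$. By Lemma~\ref{DN} the left side is
non--positive on a $j$--dimensional subspace of $X$. Therefore the
compact operator $J^*R_\kappa J$ has at least $j$ eigenvalues in
$[1,\infty)$, and so does $R_\kappa^{1/2}GR_\kappa^{1/2}$. The range of
$R_\kappa^{1/2}$ consists of bounded functions, so by Lemma~\ref{local}
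the same holds for $R_\kappa^{1/2}uR_\kappa^{1/2}$, and hence for
$u^{1/2}R_\kappa u^{1/2}$.

Let $L_\kappa$ be the operator with the kernel
$u(x)^{1/2}\varphi_\kappa(x-x')u(x')^{1/2}$. It is non--negative and its
trace is $T(W)$. Denote its eigenvalues by
$l_1(\kappa)\ge l_2(\kappa)\ge\dots$. We have just shown that
$$
\pi F(\kappa_j)\le l_j(\kappa_j)\,.
$$
Now we can argue as in \cite{HLT,HLW}. By Lemma~\ref{pd}, for
$\kappa'>\kappa$ the operator $L_{\kappa'}$ is an average of the
operators $e^{i\xi x}L_\kappa e^{-i\xi x}$. The sum of the $n$ largest
eigenvalues is convex and unitarily invariant. Hence
$\Lambda_n(\kappa):=\sum_{j\le n}l_j(\kappa)$ is non--increasing in
$\kappa$. Since $\kappa_{n-1}\ge\kappa_n$, induction gives
$$
\sum_{j\le n}l_j(\kappa_j)\ \le\ \Lambda_{n-1}(\kappa_{n-1})+l_n(\kappa_n)
\ \le\ \Lambda_n(\kappa_n)\ \le\ T(W)\,.
$$
This is the second inequality of (\ref{LT}). \quad\QED

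\section{The ground state and the constants}

{\em Proof of Theorem~\ref{ground}.} The left inequality follows from
(\ref{LT}). Write $\kappa=\kappa_1$, $p=p_1$, $T=T(W)$, and
$\ell=\mathrm{diam}\,W$. By Lemma~\ref{DN} we have
$M_{\kappa^2}[u]\ge0$. Since $u\ge0$ and $e^{-t}\ge1-t$,
$$
(u,R_\kappa u)\ge\frac{T^2}\pi\Big(\frac1\kappa+\frac1p-2\ell\Big)\,,
$$
so the identity in (\ref{MR}) implies
\begin{equation}\label{rest}
\frac1\kappa+\frac1p-\frac\pi T\ \le\
2\ell+\frac\pi{T^2}\,(A_{\kappa^2}-A)[u]\,.
\end{equation}
We estimate the last term using (\ref{series}) and
$|\hat u|^2\le T^2/2\pi$.

The regular pairs contribute to $A_{\kappa^2}-A$ at most
$$
\kappa^2\sum\frac{\beta_k}{t_k^2}\ \le\
\frac{4\kappa^2}\pi\sum_{n\ge2}\frac{n^2}{(n^2-1)^2}\ <\
\frac{4\kappa^2}\pi\,.
$$
Splitting the Fourier integral at $|\xi|=1$ and using $A(1)\ge4/\pi$,
we get $\|u\|^2\le T^2/\pi+\pi T/4$. As $\pi/T\le2/\kappa$ and
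$\kappa<1$, these pairs add at most $(\frac4\pi+2)\kappa$ to
(\ref{rest}). The exceptional pair adds at most
$$
(\nu^{-3}-1)\Big(\frac1\sigma-\frac1p\Big)\ \le\
\frac{(\nu^{-3}-1)\kappa^2}{2\sigma^2p}\ \le\
\frac{3\kappa^2}{4\nu p}\ \le\ \frac34\,\kappa\,,
$$
because $\nu^{-3}-1\le3\sigma^2/2\nu$ and $\nu p\ge\kappa$.

Finally, for $f(x):=\|\psi(x,\cdot)\|$ we have
$$
\|\nabla\psi\|^2-\|\psi\|^2\ \ge\ \|f'\|^2-\mu\int_Wf^2\,dx\ \ge\
\|f'\|^2-\mu\ell\,\|f\|\,\|f'\|\,,
$$
whence $\kappa\le\mu\ell/2\le3\ell/8$. The last term of (\ref{rest}) is
therefore smaller than $2\ell$. \quad\QED

\medskip\noindent
{\em Optimality in Theorem~\ref{main}.} Let $W=(-a,a)$. Since
$T\le2a/A(0)$, Theorem~\ref{ground} shows that $\pi F(\kappa_1)/T\to1$
as $a\to0$. Hence the constant $1/\pi$ is optimal.

Now let $a\to\infty$. Insert Neumann conditions at $x=\pm a$. The tails
have no spectrum below $1$, and in the middle part only the lowest
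transverse mode contributes. Thus
$$
\sum_j\kappa_j\ \le\ \sum_{n\ge0}\big(\mu-(\pi n/2a)^2\big)_+^{1/2}\ \le\
\frac{\mu a}2+\sqrt\mu\,.
$$
On the other hand, $A(s)\le A(0)+A'(0)s$, so the function
$g=A(0)^{-1}\min\{1,(a-|x|)_+\}$ gives $T\ge2a/A(0)-\OO(1)$. Hence
$\mu A(0)/4$ is optimal too. \quad\QED

\medskip\noindent
{\em Proof of Corollary~\ref{cor}.} The function $B$ is increasing and
$M_1\ge2/\pi$. Therefore $B_\mu\le M_1+b\le(1+\pi b/2)M_1$, and
(\ref{lowB}) gives $\sum\kappa_j\ge P/4\pi$.

For $\nu=1$ we have $M_1=2Y/\pi$ and $A=2Z/\pi$, where
$$
Y(s):=1+2\sum_{n\ge1}\frac s{s+n^2}\,,\qquad
Z(s):=\frac32+2\sum_{n\ge2}\frac{n^2}{n^2-1}\,\frac s{s+n^2-1}\,.
$$
Comparing the $n$--th term of $Z$ with the $(n-1)$--th term of $Y$, we
get $Z\le\frac32Y$. Comparing terms with the same $n$, we get
$$
Z-\frac45Y\ \ge\ \frac7{10}-\frac85\,\frac s{s+1}
+\frac{16}{15}\,\frac s{s+3}
=\frac{5s^2-28s+63}{30(s+1)(s+3)}>0\,.
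$$
Thus $\frac23P\le T\le\frac54P$, and Theorem~\ref{main} yields
\begin{equation}\label{P1}
\frac3{8\pi}\,P\ \le\ \sum_j\kappa_j\ \le\ \frac5{2\pi}\,P
\qquad(\nu=1)\,.
\end{equation}

Let $\frac13\le\nu<1$. By domain monotonicity the sum does not exceed
its value for $\nu=1$. Since $\coth\nu t\le3\coth t$, the symbol $M_1$
is at most twice its value for $\nu=1$. Hence (\ref{P1}) gives
$\sum\kappa_j\le5P/\pi$.

Let $\nu<\frac13$. The function $m(s):=\gamma\coth\nu\pi\gamma$ is
increasing and concave on $[0,\infty)$, and
$m(0)/m(1)=\nu\pi\cot\nu\pi>\frac12$. Therefore
$$
m(s)\ge m(s+1)-m(1)+m(0)\ge\tfrac12\,m(s+1)\,.
$$
Consequently $A\ge Z/\pi+m\ge\frac12M_1$, and
$\sum\kappa_j\le2T/\pi\le4P/\pi$.

It remains to compute $P$ for $\nu=1$ and $W=(-a,a)$. In the strip
$0<y<\pi$ define a harmonic function $\phi$, vanishing at infinity, by
$$
\phi_x-i\phi_y=i-\frac{i\sinh(z/2)}{\sqrt{\sinh^2(z/2)-\sinh^2(a/2)}}\,,
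\qquad z=x+iy\,,
$$
where the root behaves as $\sinh(z/2)$ at infinity. This function has
finite energy, satisfies $\phi_y=-1$ on the window, and vanishes on the
rest of the boundary. So the even extension of $\phi/2$ is the
maximizer for $P$. Integrating $\phi_x$ along the window, we find
$$
P=\int_{-a}^a\arccos\frac{\cosh(x/2)}{\cosh(a/2)}\,dx\,,\qquad
\frac{dP}{da}=\pi\tanh\frac a2\,.
$$
Hence $P=2\pi\ln\cosh(a/2)$, and (\ref{P1}) becomes (\ref{cosh}).
\quad\QED

\section{A narrow window}

For $0<\lambda<1$ put $\kappa:=\sqrt{1-\lambda}$ and
$$
m_\lambda(\xi):=\sqrt{\xi^2-\lambda}\,\coth\pi\sqrt{\xi^2-\lambda}\,,
\qquad
k(x,\lambda):=\int_0^\infty\big(\xi-m_\lambda(\xi)\big)\cos\xi x\,d\xi\,.
$$

\begin{lemma}\label{kernel}
There are functions $k_1,k_2$, holomorphic for $|x^2|<1$ and
$|\lambda|<2$, such that for real $x$ with $0<|x|<1$ and $0<\lambda<1$
$$
k(x,\lambda)=\frac{\cosh\kappa x}\kappa+k_1(x^2,\lambda)\ln|x|
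+k_2(x^2,\lambda)\,.
$$
Moreover, $k_1(0,\lambda)=-\lambda/2$ and $k_2(0,\lambda)=\eta(\lambda)$.
\end{lemma}
{\em Proof.} On $[0,2]$ the function
$m_\lambda(\xi)+\frac2\pi(\xi^2+\kappa^2)^{-1}$ is holomorphic in
$\lambda$. The pole term contributes
$$
\frac{\cosh\kappa x}\kappa+\frac2\pi\int_0^2
\frac{\cos\xi x-\cosh\kappa x}{\xi^2+\kappa^2}\,d\xi
-\frac2\pi\cosh\kappa x\int_2^\infty\frac{d\xi}{\xi^2+\kappa^2}\,,
$$
and the last two terms are holomorphic in $(x^2,\lambda)$.

On $[2,\infty)$ the difference $m_\lambda-\sqrt{\xi^2-\lambda}$ is
$\OO(\xi e^{-2\pi\xi})$, so its contribution is holomorphic too. We are
left with
$\xi-\sqrt{\xi^2-\lambda}=\sum_{n\ge0}c_n\lambda^{n+1}\xi^{-2n-1}$,
where $0<c_n\le c_0=\frac12$. The standard series for the exponential
integrals gives
\begin{multline*}
4^n\int_2^\infty\frac{\cos\xi x}{\xi^{2n+1}}\,d\xi\\
=\frac{(-4x^2)^n}{(2n)!}
\Big(\frac{\Gamma'(2n+1)}{\Gamma(2n+1)}-\ln|2x|\Big)
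-\sum_{j\ge0,\ j\ne n}\frac{(-4x^2)^j}{(2j)!\,(2j-2n)}\,.
\end{multline*}
Both the coefficient of $\ln|x|$ and the remaining part are bounded for
complex $|x|\le1$, uniformly in $n$. We may therefore sum over $n$,
which proves the representation and gives $k_1(0,\lambda)$.

To find $k_2(0,\lambda)$ we use the partial fractions again. For $x>0$
they give
$$
k(x,\lambda)=\sum_{n\ge1}\frac{n^2}{\sqrt{n^2-\lambda}}\,
e^{-x\sqrt{n^2-\lambda}}-\frac1{x^2}\,.
$$
Subtract from the series the sum
$$
\sum_{n\ge1}\Big(n+\frac\lambda{2n}+\frac{\lambda x}2\Big)e^{-nx}
=\frac1{x^2}-\frac1{12}-\frac\lambda2\ln x+\frac\lambda2+o(1)\,,
\qquad x\to0\,.
$$
The terms of the difference are $\OO(n^{-3})$ uniformly in $0<x\le1$.
Letting $x\to0$ term by term, we obtain $k_2(0,\lambda)=\eta(\lambda)$.
\quad\QED

\medskip\noindent
{\em Proof of Theorem~\ref{narrow}.} The multiplier
$2|\xi|-M(\xi^2+\kappa^2)$ acts as the convolution with $K/\pi$, where
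$K(x):=k(x,\lambda)+\nu^{-2}k(x/\nu,\nu^2\lambda)$. By
Lemma~\ref{kernel}, for small $a$ and $|t|<2$ we can write
$K(at)=\zeta+N(t)$, with the constant
$$
\zeta:=\frac1\kappa+\frac1{\nu^3p}-\lambda\ln a+\frac\lambda2\ln\nu
+\eta(\lambda)+\nu^{-2}\eta(\nu^2\lambda)\,.
$$
Here $N$ is an $L^2(-2,2)$--valued holomorphic function of the variables
$a^2$, $a^2\ln a$, $\kappa$ and $p$. In this space
$N(t)=-\lambda\ln|t|+\OO(a^2\ln a)$, uniformly in $\lambda\in(0,1)$ and
$\nu\in[\nu_0,1]$. For $g(x)=v(x/a)$ we get
\begin{align*}
M_{\kappa^2}[g]&=Q[v]-\frac{a^2\zeta}\pi\Big(\int v\,dt\Big)^2,\\
Q[v]&:=2\int|\xi|\,|\hat v|^2d\xi
-\frac{a^2}\pi\iint N(t-t')v(t)v(t')\,dt\,dt'\,.
\end{align*}
The first term of $Q$ is coercive on functions supported in $[-1,1]$,
so $Q$ is positive definite for small $a$. By Lemma~\ref{DN} there is
then only one eigenvalue, and it is characterized by
\begin{equation}\label{secular}
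a^2\zeta=\frac\pi\omega\,,\qquad
\omega:=(\mathbf 1,Q^{-1}\mathbf 1)_{L^2(-1,1)}\,.
\end{equation}

For $a=0$ we have $Q^{-1}\mathbf 1=v_0:=\frac12\sqrt{1-t^2}$. The known
logarithmic energy of the semicircle law gives
$$
\int v_0\,dt=\frac\pi4\,,\qquad
\iint v_0(t)v_0(t')\ln|t-t'|\,dt\,dt'
=-\Big(\frac\pi4\Big)^2\Big(\ln2+\frac14\Big)\,.
$$
The Neumann series shows that $\omega$ is holomorphic in the same
variables as $N$, and that
$$
\omega=\frac\pi4\Big(1+\frac{\lambda a^2}4\Big(\ln2+\frac14\Big)
+\OO(a^4\ln a)\Big)\,.
$$
Thus $\zeta=4a^{-2}-\lambda(\ln2+\frac14)+\OO(a^2\ln a)$. As
$p\ge\kappa$, this forces $\kappa=\OO(a^2)$ and $\lambda=1+\OO(a^4)$,
and (\ref{three}) follows.

Now fix $\nu$ and put $\kappa=a^2\theta$. If $\nu<1$, then
$p=\sqrt{\sigma^2+a^4\theta^2}$ is holomorphic near $a^2=0$, while for
$\nu=1$ we have $p=a^2\theta$. In both cases (\ref{secular}) becomes a
holomorphic equation in $\theta\ne0$ and the two independent variables
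$a^2$, $a^2\ln a$. When these two vanish, it reduces to $1/\theta=4$ or
$2/\theta=4$, respectively. The root is simple, so the implicit function
theorem provides $\Theta$. It is positive for small real arguments, and
hence it gives the unique eigenvalue. \quad\QED

\begin{remark}
{\rm For $\nu<1$ the two optimal inequalities (\ref{LT}) involve
different sums. The best constant $C$ in $\sum\kappa_j\le C\,T(W)$ then
lies between $1/\pi$ and $2/\pi$, and we have not determined it. The
factor $\frac34$ in (\ref{cosh}) is optimal, as the limit $a\to\infty$
shows. No such claim is made for the other constants of
Corollary~\ref{cor}, or for the factor $4$ in Theorem~\ref{ground}.}
\end{remark}

\end{document}
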